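\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{exam}[lem]{Example}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\Kaz{{\mathcal K}}
\def\PP{{\mathcal P}}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Odd torsion in the cobordism groups of singular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sz\H ucs proved that the oriented cobordism group of maps $M^n\to\R^{n+k}$ with prescribed singularities has the same $p$-torsion as the $n$-th homology group of the Kazarian space, provided that $p$ is larger than about $n/2$. We extend this to much smaller primes.

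a) For Morin maps, immersions included, neither group has $p$-torsion if $n<N(k,p)$. Here $N(k,p)$ is explicit, and equals $(p-1)k-O(\log k)$ for a fixed odd prime $p$. It is exactly the first dimension in which immersions have $p$-torsion if $p=3$, if $p\ge 3k/8+2$, and for infinitely many $k$ for every odd $p$.

b) For an arbitrary list of singularities the two groups agree at $p$ if $n<\min\{N(k,p),\,2k+2p+1\}$. When non-simple singularities are admitted, the coefficient $2$ of $p$ cannot be increased for any $k$.
\end{abstract}

\maketitle

All cobordism groups in this paper are oriented, the codimension $k$ is positive, and $p$ is an odd prime. Let $\Cob_\tau(n,k)$ be the cobordism group of maps $M^n\to\R^{n+k}$ with singularities in a list $\tau$, and let $\Kaz_\tau$ be the Kazarian space of $\tau$. Sz\H ucs \cite{Sz} identified $\Cob_\tau(n,k)$ with a stable homotopy group of a Thom spectrum over $\Kaz_\tau$. Using the Hurewicz homomorphism he deduced that
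\begin{equation}\label{star}
\Cob_\tau(n,k)\otimes\Z_{(p)}\ \cong\ H_n(\Kaz_\tau;\Z_{(p)})
\end{equation}
for $p>n/2+1$. This range does not depend on $k$. Our aim is to find the true range of \eqref{star}, read as an isomorphism of abstract groups. We obtain the following.

\begin{enumerate}[\indent a)]
\item For Morin maps \eqref{star} holds, and both sides are free, whenever
\[
p>\frac{4n+k+11}{3k+5}.
\]
For fixed $p$ and large $k$ it holds up to $n=(p-1)k-O(\log k)$ (Theorem~\ref{morin}).
\item This range is exact for every $k$ once $p\ge 3k/8+2$, and asymptotically exact for every $p$ (Theorem~\ref{sharp}).
\item For an arbitrary list, with $k\ge4$ and $p\ge5$, the condition $p>n/2+1$ can be replaced by $p\ge n/2-k$ (Theorem~\ref{general}).
\item For arbitrary lists no range like the one in a) is possible: for each $k$, \eqref{star} can fail at $n=2p+\mathrm{const}$ (Theorem~\ref{counter}).
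\end{enumerate}

The main work is to locate the first relation in $H^*(MSO(k);\F_p)$ as a module over the reduced powers. The obvious candidate is $P^{\lfloor k/2\rfloor+1}U=0$, where $U$ is the Thom class. For $p=3$ no relation comes earlier. For $p\ge5$ earlier relations appear already at $k=8$, and their degrees depend on the $p$-adic expansion of the codimension. Two questions that we do not settle are stated at the end.

\medskip
\noindent History: Ando \cite{An} and Sadykov \cite{Sa} proved the Pontrjagin--Thom theorem for open contact invariant lists, which may contain non-simple singularities. We know of no general improvement of the bound $p>n/2+1$. Better results exist in special cases; see the survey \cite{Cs1}. Oriented immersions were computed modulo $2$- and $3$-torsion for $n<3k$ in \cite{Sz94}. Morin maps of codimension one were treated in \cite{Sz12}, and projected immersions with $k\le1$ or $n\le 2k+2$ in \cite{Cs2}. Ekholm, Sz\H ucs and Terpai \cite{EST} found $3$-torsion for fold maps with $k$ odd and $n=2k+1$; this is the case $p=3$, $k$ odd, of Theorem~\ref{sharp}.

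The passage from freeness over the reduced powers to homotopy groups is the method of Milnor \cite{Mi2} and Brown and Peterson \cite{BP} for $k=\infty$. The function $\mu$ below and its connection with conjugation in the Steenrod algebra are familiar from Kraines \cite{Kr} and Wood \cite{W}. Our model for Morin maps is a twisted form of the sphere bundle used by Sz\H ucs and Terpai \cite{SzT} for projected immersions.

\part{Preliminaries}

\section{Lists of singularities}

\begin{defi}
Fix a jet order $K$. A \emph{list} $\tau$ is a family of non-empty open subsets $\tau_s\subset J^K_0(\R^s,\R^{s+k})$, invariant under contact equivalence, such that a jet lies in $\tau_s$ if and only if its suspension lies in $\tau_{s+1}$. A \emph{$\tau$-map} is a map all of whose jets lie in $\tau$. The \emph{Kazarian space} is
\[
\Kaz_\tau=\lim_{s\to\infty}\ \tau_s\times_{SO(s+k)}ESO(s+k).
\]
It carries the oriented virtual normal bundle $\nu$ of dimension $k$. We write $T_\tau$ for the Thom spectrum of $\nu-\varepsilon^k$.
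\end{defi}

A finite set of stable singularities, closed under adjacency, determines a list. In each range of dimensions these are the lists considered in \cite{Sz}. The \emph{Morin list} $\Sigma^{1_r}$, $0\le r\le\infty$, consists of the regular jets and the corank one types $\Sigma^{1_i}$ with $i\le r$. For $r=0$ we get the cobordism group $\Imm(n,k)$ of immersions.

We use the Pontrjagin--Thom theorem and the Thom isomorphism:
\[
\Cob_\tau(n,k)\cong\pi_n(T_\tau),\qquad H_n(\Kaz_\tau)\cong H_n(T_\tau).
\]
The first is proved in \cite{Sz} for lists of stable singularities and in \cite{An}, \cite{Sa} in general.

We also use the standard description of the strata of $\Kaz_\tau$ (see \cite{Ka}, \cite{Sz}). Let $q\colon(E,0)\to(C,0)$ be a jet with $dq=0$. The jets contact equivalent to suspensions of $q$ form a stratum homotopy equivalent to $BG_q$. Here $G_q$ is a maximal compact group of symmetries of $q$ preserving the orientation of $C-E$. The normal bundle of the stratum is associated with the normal space to the orbit of $q$ in $J_0^K(E,C)$, and suspension is transverse to the strata. For $\Sigma^{1_i}$ with $i\ge1$ the group is
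\[
G_i=\{(\epsilon,A)\in O(1)\times O(k)\mid \epsilon^i\det A=1\},
\]
and for regular jets it is $SO(k)$. The jets of corank $i$ have codimension $i(i+k)$.

\section{Formulation of the results}

Throughout, $l=\lfloor k/2\rfloor$.

\begin{defi}
Put $q_i=(p^i-1)/(p-1)$, so that $q_0=0$, $q_1=1$ and $q_{i+1}=pq_i+1$. Let $\mu(j)$ be the least number of terms $q_i$, repetitions allowed, whose sum is $j$. Define
\begin{align*}
\beta(l)&=\max\{c\ge0\mid \mu(j)>3c\ \text{ for some } 1\le j\le l+1-c\},\\
N(k,p)&=2(l+1)(p-1)-1-2(p-3)\beta(l).
\end{align*}
\end{defi}

\begin{lem}\label{size}
The function $\beta$ is non-decreasing and unbounded, and $\beta(l)\le\lfloor l/4\rfloor$. Moreover
\begin{align*}
N(k,p)&\ge\tfrac14\bigl((3k+5)p-k-11\bigr),\\
N(k,p)&\ge(p-1)(k+1)-1-\tfrac23(p-1)(p-3)\lceil\log_p(l+1)\rceil .
\end{align*}
\end{lem}

\begin{proof}
Monotonicity is clear. The number of integers up to $x$ that are sums of a fixed number of the $q_i$ is bounded by a power of $\log x$, so $\mu$ and $\beta$ are unbounded. From $\mu(j)\le j$ we get $4\beta(l)\le l$, and this gives the first inequality.

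Next, $\mu(j)\le(p-1)s+1$ for $j\le pq_s$. This is clear for $s=1$ and for $j=pq_s$. Otherwise write $j=dq_s+j'$ with $d\le p-1$ and $j'\le pq_{s-1}$, and use induction. Hence $\mu(j)\le(p-1)\lceil\log_pj\rceil+1$ for $j\ge1$. So $3\beta(l)\le(p-1)\lceil\log_p(l+1)\rceil$, which gives the second inequality.
\end{proof}

\begin{thm}\label{morin}
Let $\tau=\Sigma^{1_r}$, $0\le r\le\infty$, and let $n<N(k,p)$. Then \eqref{star} holds and both sides are free $\Z_{(p)}$-modules. Their rank is the coefficient of $t^n$ in
\[
\frac{1-t^{4(l+1)(\lfloor r/2\rfloor+1)}}{\prod_{i=1}^{l+1}(1-t^{4i})}\quad(k=2l+1),
\qquad
\frac{1+\epsilon_r\,t^{(r+1)(k+1)-1}}{\prod_{i=1}^{l}(1-t^{4i})}\quad(k=2l).
\]
Here $\epsilon_r=1$ if $r\equiv0,3\pmod 4$, $\epsilon_r=0$ otherwise, and $t^\infty=0$.
\end{thm}

Let $n_0(k,p)$ be the least $n$ for which $\Imm(n,k)$ has $p$-torsion. The Kazarian space of immersions is $BSO(k)$, whose homology has no $p$-torsion. So \eqref{star} fails at $n=n_0(k,p)$.

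\begin{thm}\label{sharp}
We have $N(k,p)\le n_0(k,p)\le 2(l+1)(p-1)-1$. In particular $n_0(k,p)/k\to p-1$ as $k\to\infty$. The equality $n_0(k,p)=N(k,p)$ holds in each of the following cases:
\begin{enumerate}[\indent a)]
\item $p=3$;
\item $p\ge 3k/8+2$, in which case $\beta(l)=\lfloor l/4\rfloor$;
\item $\beta(l)>\beta(l-1)$, which for each $p$ happens for infinitely many $l$.
\end{enumerate}
\end{thm}

Thus, for each $p$, the bound $N(k,p)$ is the best one of the form $2(l+1)(p-1)-1-s(l)$ with $s$ non-decreasing.

\begin{exam}
In codimension $9$ the first $p$-torsion for immersions occurs in dimension $8p-5$, for every odd $p$. In codimension $37$ the first $5$-torsion occurs in dimension $143$. In codimension $1$ we get $n_0=2p-3$, the first $p$-torsion in the stable stems. So for $k=1$ the endpoint $n=2p-3$ must be excluded from the range $p>n/2+1$.
\end{exam}

\begin{thm}\label{general}
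For every list $\tau$, the isomorphism \eqref{star} holds if
\[
n<\min\{N(k,p),\ 2k+2p+1\}.
\]
\end{thm}

For $k\ge4$ and $p\ge5$ the minimum is $2k+2p+1$.

\begin{thm}\label{counter}
For every $k$ there are two lists and an integer $c(k)$ with the following property. For every odd prime $p$, \eqref{star} fails for at least one of the two lists in dimension $n=2p+c(k)$.
\end{thm}

\part{The first relation over the reduced powers}

\section{Comodules}

Let $\PP$ be the algebra of reduced powers and $\Pi=\F_p[\xi_1,\xi_2,\dots]$ its dual \cite{Mi1}. We grade by \emph{weight}, which is half the topological degree, so $\xi_i$ has weight $p^i-1$. All $\Pi$-comodules are graded, bounded below and of finite type. We write $H^s(M)=\Ext^s_\Pi(\F_p,M)$. This is dual to $\Tor_s^\PP(\F_p,M^*)$, and $H^0(M)$ is the space of primitives.

\begin{defi}
Let $\min M$ be the lowest weight in $M$. Let $\rho(M)$ be the lowest weight in $H^1(M)$, that is, the weight of the first relation of the $\PP$-module $M^*$. We put $\rho(M)=\infty$ if $M^*$ is free.
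\end{defi}

Minimal resolutions and long exact sequences give the following rules.
\begin{enumerate}[\indent (R1)]
\item For $s\ge1$, $H^s(M)$ vanishes in weights below $\rho(M)+(s-1)(p-1)$.
\item If $M$ has a filtration, finite in each weight, with quotients $M_i$, then $\rho(M)\ge\min_i\rho(M_i)$. In particular $\rho(M\otimes M')\ge\rho(M)+\min M'$.
\item If $0\to M_m\to\dots\to M_0\to M\to0$ is exact, then $\rho(M)\ge\min_i\rho(M_i)$.
\end{enumerate}

Put $\xi_0=\zeta_0=1$ and
\[
f(x)=\sum_{i\ge0}\xi_ix^{p^i},\qquad f^{-1}(x)=\sum_{i\ge0}\zeta_ix^{p^i},
\]
so that the $\zeta_i$ are the conjugates of the $\xi_i$. Milnor's coaction on $\F_p[x]=H^*(\mathbb CP^\infty;\F_p)$ is $x\mapsto f(x)$. Dually, regard the class $b_j$ dual to $x^j$ as a coefficient of a series $g(x)=\sum b_jx^j$. Then the coaction replaces $g$ by $g\circ f$. A polynomial in the coefficients is primitive if and only if this substitution leaves it unchanged. We need three kinds of comodules.

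\begin{enumerate}[\indent 1)]
\item For $\delta\ge1$, $B_\delta$ is the dual of $x^\delta\F_p[x^2]$. It has basis $b_\delta,b_{\delta+2},\dots$. The dual of $\Sym^lB_\delta$ is
\[
(x_1\cdots x_l)^\delta\,\F_p[x_1^2,\dots,x_l^2]^{S_l}.
\]
\item $J$ is the dual of the submodule $F\subset\F_p[x]$ spanned by the $y_i=x^{p^i}$. Its basis elements $u_i$, of weight $p^i$, are the coefficients of an additive series $u(x)=\sum u_ix^{p^i}$.
\item $\Pi^{\le a}\subset\Pi$ is the span of the monomials of degree at most $a$ in $\xi_1,\xi_2,\dots$. Putting $u_i=\xi_i$ identifies $\Sym^aJ$, with weights lowered by $a$, with $\Pi^{\le a}$.
\end{enumerate}

We say that an element of $J^{\otimes d}$, $F^{\otimes d}$ or $\Pi\otimes J^{\otimes d}$ has \emph{depth} $t$ if its weight is $d+t(p-1)$. The same word is used for subquotients and for $H^s$. Thus $\xi_i$, $\zeta_i$ and $u_i$ have depth $q_i$.

The goal of this part is the next theorem.

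\begin{thm}\label{algebra}\
\begin{enumerate}[\indent a)]
\item $\rho(\Sym^lB_1)\ge(l+1)p-1-(p-3)\beta(l)$.
\item $\rho(\Sym^lB_\delta)\ge(l+1)p-1$ for $\delta\ge2$.
\item If $0\le c\le l$ and $\mu(l+1-c)>3c$, then $\rho(\Sym^lB_1)\le(l+1)p-1-(p-3)c$.
\end{enumerate}
\end{thm}

\section{Tensor powers}

\begin{lem}\label{tensor}
$H^1(J^{\otimes d})$ vanishes in depth at most $\lceil d/2\rceil$.
\end{lem}

\begin{proof}
We show that $F^{\otimes d}$ is a free $\PP$-module in these depths. Only finitely many $y_i$ occur there, so in what follows we may work with $y_0,\dots,y_m$ for one large $m$.

Give a word in the $y_i$ a second degree $e$, the number of its letters different from $y_0$. Note that $e$ is at most the depth. For a multi-index $R$ let $E^R$ be the coefficient of $\xi^R$ in the substitution $y_0\mapsto y_0+\sum_{i\ge1}\xi_iy_i$ that fixes the other letters. These operators define an action of a divided power algebra $D$, and $E^R$ raises $e$ by $|R|$. The Milnor basis element $P^R$ is the coefficient of $\xi^R$ in the substitution $y_j\mapsto\sum_i\xi_i^{p^j}y_{i+j}$. Hence it acts as $E^R$ plus terms that raise $e$ by less than $|R|$.

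It is therefore enough to show that $\Tor_1^D(\F_p,F^{\otimes d})$ vanishes for $e\le\lceil d/2\rceil$. Indeed, let $Y$ be a bihomogeneous space of minimal $D$-generators. Then $D\otimes Y\to F^{\otimes d}$ is bijective in depth at most $\lceil d/2\rceil$, and by triangularity so is $\PP\otimes Y\to F^{\otimes d}$.

As a representation of the general linear group, $F^{\otimes d}$ has a filtration by Weyl modules $\Delta(\lambda)$, where $\lambda$ is a partition of $d$ \cite[Chapter II.4]{J}. Let $\Delta_i$ be the part of $\Delta(\lambda)$ of degree $\lambda_1-i$ in $y_0$. The module $\Delta(\lambda)$ is generated by its highest weight vector under the divided powers of the lowering operators. Writing those that move $y_0$ on the left, we see that $D_i\otimes\Delta_0\to\Delta_i$ is onto, where $D_i$ is spanned by the $E^R$ with $|R|=i$.

Now $\dim\Delta_i$ is the number of semistandard tableaux of shape $\lambda$ in the letters $0,\dots,m$ with $\lambda_1-i$ zeros. If $\lambda_1-i\ge\lambda_2$, the last $i$ entries of the first row are independent of the lower rows. In that case $\dim\Delta_i=\dim D_i\cdot\dim\Delta_0$, and the map is bijective. For $e\le\lceil d/2\rceil$ we have $\lambda_1-i=d-e\ge\lfloor d/2\rfloor\ge\lambda_2$. So $\Tor^D_1$ vanishes in this range for each $\Delta(\lambda)$, and hence for $F^{\otimes d}$.
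\end{proof}

\begin{lem}\label{divide}
Let $v\in J^{\otimes d}$ be a primitive of depth $t\le d/2$. Then $v$ is a sum of elements obtained from primitives of $J^{\otimes 2t}$ by inserting $u_0$ in $d-2t$ positions.
\end{lem}

\begin{proof}
By induction it is enough to show that, if $d>2t$, then $v$ is a sum of primitives each having $u_0$ in some position. Take the $d$-th tensor power of the complex $\F_pu_0\to J$:
\[
0\to C_d\to\dots\to C_1\to C_0=J^{\otimes d}.
\]
Here $C_s$ is a sum of copies of $u_0^{\otimes s}\otimes J^{\otimes(d-s)}$. The only homology is $(J/u_0)^{\otimes d}$, which vanishes in depth at most $t$ because $t<d$. Hence $H^0(C_1)\to H^0(C_0)$ is onto in depth $t$, provided that $H^{s-1}(C_s)$ vanishes in depth $t$ for all $s\ge2$. By Lemma~\ref{tensor} and (R1), this group vanishes in depth at most
\[
\lceil(d-s)/2\rceil+s-2\ \ge\ \lceil d/2\rceil-1\ \ge\ t.\qedhere
\]
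\end{proof}

\section{Conjugation}

Let $\overline\Pi^{\le\kappa}$ be the span of the products of at most $\kappa$ of the $\zeta_i$.

\begin{lem}\label{conj}
Let $j\ge1$ and $s\ge0$. Every element of $\Pi$ of depth $j+s$ lies in $\Pi^{\le j-1}+\overline\Pi^{\le\mu(j)+2s}$.
\end{lem}

\begin{proof}
Since $q_1=1$ and $q_n-1=pq_{n-1}$, we have
\begin{equation}\label{lip}
\mu(i+1)\le\mu(i)+1,\qquad \mu(i-1)\le\mu(i)+p-1.
\end{equation}
Order the monomials of a given depth lexicographically by the exponents of $\xi_2,\xi_3,\dots$. Call the \emph{smallest} monomial of a polynomial its leading monomial. Leading monomials are multiplicative.

We have $\zeta_n\equiv(-1)^n\xi_1^{q_n}$ modulo $(\xi_2,\xi_3,\dots)$, and $\zeta_n+\xi_n$ is a polynomial in $\xi_1,\dots,\xi_{n-1}$. So the leading monomial of $\zeta_n$ is $\xi_1^{q_n}$. For $n\ge2$ this monomial cancels in $\zeta_n-\zeta_1\zeta_{n-1}^p$, whose leading monomial is therefore $\xi_n$. It follows that a monomial
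\[
\theta=\xi_1^i\xi_{n_1}\cdots\xi_{n_m}\qquad(n_1,\dots,n_m\ge2)
\]
is the leading monomial of an element of $\overline\Pi^{\le\mu(i)+m(p+1)}$.

Suppose that $\theta$ has depth $j+s$ and is not in $\Pi^{\le j-1}$. Then $i+m=j+h$ with $h\ge0$. Since each $\xi_{n_\alpha}$ has depth at least $p+1$, we get $s\ge h+mp$. By \eqref{lip},
\[
\mu(i)+m(p+1)\le\mu(j)+h+2mp\le\mu(j)+2s.
\]
Thus every monomial of depth $j+s$ is the leading monomial of an element of one of the two subspaces. The lemma follows by successive subtraction.
\end{proof}

\begin{prop}\label{key}
Let $j\ge1$. The group $H^1(\Pi^{\le j-1}\otimes J^{\otimes d})$ vanishes in depth $j+t$ if $t<0$ or if $d-2t\ge\mu(j)$.
\end{prop}

\begin{proof}
Put $Q=\Pi/\Pi^{\le j-1}$, which begins in depth $j$. Since $\Pi\otimes J^{\otimes d}$ is cofree, the group in question is the cokernel of
\[
H^0(\Pi\otimes J^{\otimes d})\to H^0(Q\otimes J^{\otimes d}).
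\]
This settles the case $t<0$.

Let $t\ge0$, and let $z\ne0$ be a primitive of $Q\otimes J^{\otimes d}$ of depth $j+t$. Let $j+s$ be the largest depth in $Q$ that occurs in $z$, so $0\le s\le t$. Apart from its identity term, the coaction on $Q$ lowers depth. Hence the corresponding part of $z$ is a sum of terms $\theta\otimes v$, where $\theta\in Q$ has depth $j+s$ and $v$ is a \emph{primitive} of depth $t-s$. By induction on $s$ it is enough to find, for each such term, a primitive of $\Pi\otimes J^{\otimes d}$ whose image is $\theta\otimes v$ plus terms of smaller depth in $Q$.

Put $\kappa=d-2(t-s)\ge\mu(j)+2s$. By Lemma~\ref{divide} we may assume, after permuting the factors, that $v=u_0^{\otimes\kappa}\otimes v'$ with $v'$ primitive. By Lemma~\ref{conj} we may assume that $\theta=\zeta_{n_1}\cdots\zeta_{n_\kappa}$ with $n_i\ge0$.

The series $u\circ f^{-1}$ does not change when the same substitution is made in $u$ and in $f$. So its coefficients
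\[
e_n=\sum_{i=0}^n\zeta_{n-i}^{p^i}\otimes u_i
\]
are primitives of $\Pi\otimes J$. The term of $e_n$ of largest depth in $\Pi$ is $\zeta_n\otimes u_0$. The product $e_{n_1}\otimes\dots\otimes e_{n_\kappa}\otimes v'$, with the factors from $\Pi$ multiplied together, is the required primitive.
\end{proof}

\section{Symmetric powers}

\begin{proof}[Proof of Theorem~\ref{algebra} a) and b)]
For $1\le s<p$, the powers $x^j$ such that $j$ has $p$-adic digit sum $s$ span a submodule of $\F_p[x]$. It is isomorphic to $\Sym^sF$, so its dual $L_s$ is a direct summand of $J^{\otimes s}$. Note that $L_1=J$. Dualising the inclusions of these submodules gives an exact sequence
\[
0\to B'\to B_\delta\to\bigoplus_{\substack{\delta\le s<p\\ s\equiv\delta\ (2)}}L_s\to0,\qquad\min B'\ge p.
\]
Hence $\Sym^lB_\delta$ has a filtration with quotients $\Sym^eB'\otimes\bigotimes_s\Sym^{m_s}L_s$, where $e+\sum m_s=l$.

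For $s\ge2$ and $L=L_s$ we use the exact Koszul complex
\[
0\to\Lambda^mL\to\Lambda^{m-1}L\otimes\Sym^1L\to\dots\to\Lambda^1L\otimes\Sym^{m-1}L\to\Sym^mL\to0 .
\]
By (R3) and induction on $m$, in bounding $\rho$ from below we may replace $\Sym^mL$ by tensor products of exterior powers $\Lambda^iL$ of total degree $m$. For $i\le2$, $\Lambda^iL$ is a direct summand of $J^{\otimes is}$. The basis elements of $L$ have distinct weights, all at least $s$ and congruent modulo $p-1$. So for $i\ge3$,
\[
\min\Lambda^iL\ge is+\binom i2(p-1)\ge ip.
\]
Let $c$ be the total degree of the exterior powers with $i\le2$. We discard $\Sym^eB'$, the other exterior powers and any surplus factors $J$ by means of (R2). Since $s\ge3$ for the summands of $B_1$ other than $J$, we obtain
\begin{align}
\rho(\Sym^lB_\delta)&\ge\min_{c\le l}\ \bigl[\rho(J^{\otimes2c})+(l-c)p\bigr]\qquad(\delta\ge2),\label{red2}\\
\rho(\Sym^lB_1)&\ge\min_{a+c\le l}\ \bigl[\rho(\Sym^aJ\otimes J^{\otimes3c})+(l-a-c)p\bigr].\label{red1}
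\end{align}

By Lemma~\ref{tensor}, $\rho(J^{\otimes2c})\ge2c+(c+1)(p-1)$. So each bracket in \eqref{red2} is at least $(l+1)p-1+c$. This proves b).

Now take a finite bracket in \eqref{red1} and put $j=a+1$. By Proposition~\ref{key},
\[
\rho(\Sym^aJ\otimes J^{\otimes3c})=jp-1+3c+t(p-1)
\]
for some $t\ge0$ with $3c-2t<\mu(j)$. The bracket then equals
\[
(l+1)p-1-(p-3)(c-t)+2t.
\]
If $c-t>0$, then $\mu(j)>3(c-t)$ and $j\le l+1-(c-t)$, so $c-t\le\beta(l)$. If $c-t\le0$, the same inequality is trivial. This proves a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebra} c)]
For $p=3$ the bound does not depend on $c$, so in that case we take $c=0$. Put $j=l+1-c$. The element $b_1$ is primitive, and $b_p$ is primitive modulo $b_1$. For $p\ge5$ the element $b_3$ is primitive as well. So $z=b_p^jb_3^c$ is a primitive of the quotient in
\[
0\to\Sym^lB_1\xrightarrow{\ b_1\ }\Sym^{l+1}B_1\to\Sym^{l+1}(B_1/b_1)\to0.
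\]
Its boundary in $H^1(\Sym^lB_1)$ has weight $jp+3c-1=(l+1)p-1-(p-3)c$. We must show that $z$ does not lift to a primitive.

Suppose that it does. In the lift substitute $g=a+u^3$, where $a(x)=\sum a_ix^{p^i}$ and $u(x)$ are additive series. Take the part of degree $j$ in the $a_i$ and degree $3c$ in the $u_i$. We get a polynomial $\varphi(a,u)$ of weight $jp+3c$, invariant under simultaneous substitution of $f$, with
\[
\varphi\equiv a_1^ju_0^{3c}\pmod{a_0}.
\]
In particular $\varphi\ne0$. After inverting $a_0$ we can choose $f$ so that $a\circ f=a_0x$. Hence $\varphi(a_0x,u)\ne0$, and $\varphi$ contains a monomial $a_0^ju_{n_1}\cdots u_{n_{3c}}$. Comparing weights gives $j+\sum p^{n_i}=jp+3c$, that is, $j=\sum q_{n_i}$. This contradicts $\mu(j)>3c$.
\end{proof}

\part{The cobordism groups}

From now on all spectra are localised at $p$, and homology has coefficients in $\Z_{(p)}$ unless stated otherwise.

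\section{From relations to torsion}

\begin{lem}\label{BPlemma}
Let $X$ be a connective spectrum whose homology is free, of finite type and concentrated in even degrees. Let $m$ be the topological degree of the first relation of the $\PP$-module $H^*(X;\F_p)$.
\begin{enumerate}[\indent a)]
\item A minimal set of $\PP$-generators lifts to $BP^*(X)$. Any such lifts define a map $X\to Y$ to a wedge of suspensions of $BP$ that is an isomorphism on $\pi_n$ and on $H_n$ for $n<m-1$. For these $n$, $\pi_n(X)$ is free and isomorphic to $H_n(X)$.
\item If $m$ is finite, $\pi_{m-1}(X)$ is a non-zero finite $p$-group.
\end{enumerate}
\end{lem}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence for $BP^*(X)$ collapses, so the generators lift. Recall that $H^*(BP;\F_p)\cong\PP$, and that $\pi_*(BP)$ is free and concentrated in even degrees \cite{BP}. Thus $H^*(Y;\F_p)\to H^*(X;\F_p)$ is onto. Its kernel begins in degree $m$, and by minimality it consists of elements decomposable over $\PP$.

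The cofibre $C$ of $X\to Y$ therefore has free homology beginning in degree $m$. This gives a), since $\pi_n(X)$ and $H_n(X)$ always have the same rank. It also shows that $\pi_{m-1}(X)$ is the cokernel of
\[
\pi_m(Y)\to\pi_m(C)=H_m(C).
\]
Decomposable classes vanish on spherical homology classes, so this map is zero modulo $p$. The cokernel is thus non-zero. It is finite because $m-1$ is odd.
\end{proof}

\section{Morin maps}\label{sec:morin}

Let $\tau=\Sigma^{1_r}$. Let $\gamma$ be the universal bundle over $BO(k+1)$, and put $\lambda=\det\gamma$. The $(r+1)$-jets of maps $\lambda\to\gamma$ form the vector bundle
\[
W_r=\bigoplus_{i=1}^{r+1}\Hom(\lambda^{i},\gamma).
\]
Its non-zero vectors are exactly the jets belonging to $\tau$. Suspending by a complement of $\lambda$ gives a map from the complement of the zero section to $\Kaz_\tau$. This map is transverse to the strata and pulls $\nu$ back to $\gamma-\lambda$.

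Over the stratum $\Sigma^{1_i}$, $i\ge1$, the map is a homotopy equivalence $BG_i\to BG_i$. Over the regular stratum it is the projection $BO(1)\times BSO(k)\to BSO(k)$. By the Thom isomorphism and induction over the strata, it is an isomorphism in $\Z_{(p)}$-homology. We obtain a cofibre sequence of Thom spectra
\begin{equation}\label{cofib}
T_\tau\to BO(k+1)^{\omega}\to BO(k+1)^{\omega\oplus W_r},\qquad\omega=\gamma-\lambda-\varepsilon^k.
\end{equation}
For $r=\infty$ the last term is contractible.

\begin{proof}[Proof of Theorem~\ref{morin}]
Put $R_m=\Z_{(p)}[p_1,\dots,p_m]$, the ring of Pontrjagin classes. Then $H^*(BO(2m))=H^*(BO(2m+1))=R_m$. With coefficients twisted by $\lambda$, the first group becomes $\chi R_m$, where $\chi^2=p_m$, and the second vanishes. We also have $\det\Hom(\lambda^i,\gamma)=\lambda^{i(k+1)+1}$.

Reduced powers can be computed on the double cover $BSO(k+1)$, where $\lambda$ is trivial. There the total power multiplies the Thom class of $\gamma$ by $\prod(1+x_s^{p-1})$, where the $x_s$ are the Pontrjagin roots.

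\smallskip
\emph{The case $k=2l+1$.} Here $\det W_r=\lambda^{r+1}$, and the Euler class of $W_r$ is $\pm\chi^{r+1}$. The Gysin sequence gives
\[
H^*(\Kaz_\tau)=R_{l+1}\big/\bigl(p_{l+1}^{\lfloor r/2\rfloor+1}\bigr).
\]
Filter $H^*(T_\tau;\F_p)$ by the powers of $p_{l+1}$. On the $i$-th quotient we have $x_{l+1}=0$, and the total power multiplies its lowest class by $\prod_{s\le l}(1+x_s^{p-1})^{2i+1}$. So this quotient is dual to $\Sym^lB_{2i+1}$, with weight $w$ placed in degree $2(w-l)+4i$.

\smallskip
\emph{The case $k=2l$.} If $r=0$, then $T_\tau$ is the $k$-fold desuspension of $MSO(k)$. Its mod $p$ cohomology is dual to $\Sym^lB_1\oplus\Sym^lB_2$, with weight $w$ in degree $2(w-l)$.

Let $r\ge1$. The bundle $W_r$ is orientable exactly when $r\equiv0,3\pmod4$. In the other cases the last term of \eqref{cofib} is trivial. In particular $T_{\Sigma^{1_1}}\simeq BO(k+1)^\omega$, and the inclusion of this spectrum splits \eqref{cofib}:
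\begin{equation}\label{split}
T_\tau\simeq T_{\Sigma^{1_1}}\vee T',\qquad T'=\Sigma^{-1}BO(k+1)^{\omega\oplus W_r}.
\end{equation}
The first summand has cohomology $R_l$. Modulo $p$ this is dual to $\Sym^lB_1$, with weight $w$ in degree $2(w-l)$. If $T'$ is non-trivial, its cohomology is a copy of $R_l$ beginning in degree $(r+1)(k+1)-1$. Modulo $p$ this is dual to $\Sym^lB_{r+2}$, with weight $w$ in degree $2(w-l)+r$.

\smallskip
In both cases the homology is free, with the stated Poincar\'e series. By Theorem~\ref{algebra} a), b) and (R2), there is no relation in degrees below
\[
2\bigl((l+1)p-1-(p-3)\beta(l)-l\bigr)=N(k,p)+1.
\]
Now apply Lemma~\ref{BPlemma}. In \eqref{split} we apply it to each summand, suspending $T'$ once if $r$ is odd.
\end{proof}

\begin{rema}
For even $k$ the extra summand $T'$ depends on $r$ modulo $4$, whereas the rank formula in the arXiv text of \cite{Sz} depends only on the parity of $r$. The reason for the difference is that, for even $i>0$, we have $G_i=O(1)\times SO(k)$, and the factor $O(1)$ fixes the Euler class of $SO(k)$.
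\end{rema}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For immersions the mod $p$ homology of $T_\tau$ is $\Sym^lB_1$ if $k$ is odd, and $\Sym^lB_1\oplus\Sym^lB_2$ if $k$ is even. By Theorem~\ref{algebra} b), and c) with $c=0$, we have $\rho(\Sym^lB_1)\le\rho(\Sym^lB_2)$. So Lemma~\ref{BPlemma} gives
\[
n_0(k,p)=2\bigl(\rho(\Sym^lB_1)-l\bigr)-1 .
\]
By Theorem~\ref{algebra} a) and c), whenever $\mu(l+1-c)>3c$ we have
\[
N(k,p)\le n_0(k,p)\le2(l+1)(p-1)-1-2(p-3)c .
\]
Taking $c=0$ gives the general bounds and case a). The limit follows from Lemma~\ref{size}.

In case b) take $c=\lfloor l/4\rfloor$. Then $j=l+1-c\le p$, so $\mu(j)=j>3c$. By Lemma~\ref{size}, $c=\beta(l)$.

In case c) take $c=\beta(l)$. Some $j\le l+1-c$ satisfies $\mu(j)>3c$, but no $j\le l-c$ does, since $\beta(l-1)<c$. Hence $\mu(l+1-c)>3c$. This case occurs infinitely often because $\beta$ is unbounded.
\end{proof}

\section{Arbitrary lists}

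\begin{proof}[Proof of Theorem~\ref{general}]
The jets of corank at most one in $\tau$ form a Morin list $\Sigma^{1_r}$. Every singular jet is a limit of fold jets. So if $r=0$, then $\tau$ is the list of immersions and Theorem~\ref{morin} applies.

Let $r\ge1$. Put $\sigma=\Sigma^{1_r}$ if $k$ is odd, and $\sigma=\Sigma^{1_1}$ if $k$ is even. Let $C$ be the cofibre of $T_\sigma\to T_\tau$. The jets of corank at least two have codimension $2k+4$, and the summand $T'$ in \eqref{split} begins in degree at least $4k+3$. Hence $C$ is $(2k+3)$-connected. The first $p$-torsion in the stable stems is in degree $2p-3$, so
\begin{equation}\label{hur}
\pi_n(C)\cong H_n(C)\qquad\text{for } n<2k+2p+1.
\end{equation}

By Section~\ref{sec:morin}, the ring $H^*(\Kaz_\sigma;\F_p)$ is generated by the Pontrjagin classes of $\nu$. So the map $T_\sigma\to MSO$ is onto in mod $p$ cohomology. We may therefore choose the generators in Lemma~\ref{BPlemma}, and their lifts, by pulling back from $MSO$. Then $T_\sigma\to Y$ factors as
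\[
T_\sigma\to T_\tau\to MSO\to Y.
\]
For $n<N(k,p)$ this composite is an isomorphism on $\pi_n$ and on $H_n$. Thus $T_\sigma\to T_\tau$ is split injective on these groups, and
\[
\pi_n(T_\tau)\cong\pi_n(T_\sigma)\oplus\pi_n(C),\qquad H_n(T_\tau)\cong H_n(T_\sigma)\oplus H_n(C).
\]
The first summands are isomorphic by Theorem~\ref{morin}, and the second by \eqref{hur}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
We remove one member from a continuous family of singularities that have almost no symmetry. This makes a sphere split off the Thom spectrum.

Let $D$ be the even one of $k+6$ and $k+7$, and put $E=\R^2$, $C=\R^{k+2}$. Consider homogeneous maps $E\to C$ of degree $D$ with linearly independent components. The contact class of such a $D$-jet is the $PGL_2(\R)$-orbit of the span $L$ of its components, in the Grassmannian of $(k+2)$-dimensional spaces of binary forms of degree $D$.

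Choose a real binary form $h$ of degree $D-k-1\ge5$, with distinct roots and trivial stabiliser in $PGL_2(\mathbb C)$. Put $L_0=h\cdot\Sym^{k+1}E^*$. The Wronskian of $L_0$ is a non-zero multiple of $h^{k+2}$. This form has trivial stabiliser and is stable in the sense of invariant theory. The action on stable binary forms is proper \cite{MFK}, and the Wronskian is equivariant. So $PGL_2(\R)$ acts freely and properly on an invariant neighbourhood of $L_0$. Let $O$ be a small open ball through $L_0$ that is a slice for this action. Its dimension is $m=(k+2)(D-k-1)-3>0$.

Let $Z$ be the set of $D$-jets contact equivalent to suspensions of homogeneous maps $E\to C$ of degree $D$, the zero map included. It is closed in the set of jets of corank at most two. For an open subset $O'\subset O$ define a list $\tau(O')$ as follows. It consists of the jets of corank at most two outside $Z$, together with the jets in $Z$ whose contact class meets $O'$. Put
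\[
\tau=\tau(O),\qquad\tau'=\tau(O\setminus\{L_0\}).
\]

For a class in $O$ the maximal compact symmetry group is $\{\pm1\}$. It acts by scalars on $E$, and trivially on $C$ because $D$ is even. The normal space to $Z$ is
\[
\bigoplus_{0<i<D}\Hom(\Sym^iE,C);
\]
call its dimension $c_0$. The element $-1$ preserves its orientation, since the summands with odd $i$ have even dimension. So at the prime $p$ we have, naturally in $O'$,
\[
T_{\tau(O')}/T_{\tau(\emptyset)}\simeq\Sigma^{c_0}O'_+ .
\]
It follows that $T_\tau/T_{\tau'}\simeq S^{c_0+m}$. The projection of $T_\tau$ to this sphere factors through the $c_0$-fold suspension of the collapse $O_+\to S^m$. That map is null-homotopic, because $O$ is contractible and $m>0$. Therefore
\[
T_{\tau'}\simeq T_\tau\vee S^{c_0+m-1}.
\]

Put $c(k)=c_0+m-4$ and $n=2p+c(k)$. Then $\pi_n(T_{\tau'})\cong\pi_n(T_\tau)\oplus\Z/p$, while $H_n(T_{\tau'})\cong H_n(T_\tau)$. These groups are finitely generated over $\Z_{(p)}$, since our spectra are built from finitely many Thom spectra over classifying spaces of compact Lie groups. So \eqref{star} cannot hold for both lists.
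\end{proof}

\section{Final remarks, open problems}

\subsection{Other targets}
The proof of Theorem~\ref{morin} shows that, for a Morin list, $T_\tau$ has an $N(k,p)$-connected map to a wedge of suspensions of $BP$. Hence for every closed oriented manifold $P^{n+k}$ with $n<N(k,p)$, the $p$-localised cobordism group of $\tau$-maps into $P$ is a direct sum of Brown--Peterson cohomology groups of $P$.

\subsection{Open problems}
\begin{enumerate}[\bf 1)]
\item Determine $n_0(k,p)$ in the cases not covered by Theorem~\ref{sharp}. There we locate it only within an interval of length at most $\frac23(p-1)(p-3)\lceil\log_p(l+1)\rceil$.
\item The lists in Theorem~\ref{counter} contain non-simple singularities. Does \eqref{star} hold in a range comparable to $(p-1)k$ for every finite list of stable singularities, when $k$ is large? Beyond Morin lists we have only Theorem~\ref{general}. The obstacle lies in the differentials of Kazarian's spectral sequence: the cohomology of a complex of free $\PP$-modules need not be free.
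\end{enumerate}

\begin{thebibliography}{Sz94}

\bibitem[An]{An} Y. Ando, \emph{Cobordisms of maps with singularities of a given class}, Algebr. Geom. Topol. 8 (2008); arXiv:0707.4329.

\bibitem[BP]{BP} E. H. Brown, F. P. Peterson, \emph{A spectrum whose $Z_p$ cohomology is the algebra of reduced $p$th powers}, Topology 5 (1966), 149--154.

\bibitem[Cs1]{Cs1} A. Cs\'epai, \emph{Cobordisms of singular maps}, arXiv:2006.00852.

\bibitem[Cs2]{Cs2} A. Cs\'epai, \emph{Computations on cobordism groups of projected immersions}, arXiv:2310.19465.

\bibitem[EST]{EST} T. Ekholm, A. Sz\H ucs, T. Terpai, \emph{Cobordisms of fold maps and maps with a prescribed number of cusps}, Kyushu J. Math. 61 (2007), 395--414.

\bibitem[J]{J} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Ka]{Ka} M. Kazarian, \emph{Classifying spaces of singularities and Thom polynomials}, in: New developments in singularity theory (Cambridge, 2000), Kluwer, 2001.

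\bibitem[Kr]{Kr} D. Kraines, \emph{On excess in the Milnor basis}, Bull. London Math. Soc. 3 (1971), 363--365.

\bibitem[Mi1]{Mi1} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. 67 (1958), 150--171.

\bibitem[Mi2]{Mi2} J. Milnor, \emph{On the cobordism ring $\Omega^*$ and a complex analogue, I}, Amer. J. Math. 82 (1960), 505--521.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[Sa]{Sa} R. Sadykov, \emph{Bordism groups of solutions to differential relations}, Algebr. Geom. Topol. 9 (2009); arXiv:math/0608460.

\bibitem[Sz]{Sz} A. Sz\H ucs, \emph{Cobordism of singular maps}, Geom. Topol. 12 (2008), 2379--2452; arXiv:math/0612152.

\bibitem[Sz94]{Sz94} A. Sz\H ucs, \emph{Cobordism groups of immersions of oriented manifolds}, Acta Math. Hungar. 64 (1994), 191--230.

\bibitem[Sz12]{Sz12} A. Sz\H ucs, \emph{On the cobordism groups of cooriented, codimension one Morin maps}, J. Singul. 4 (2012), 196--205.

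\bibitem[SzT]{SzT} A. Sz\H ucs, T. Terpai, \emph{Classifying spaces for projections of immersions with controlled singularities}, arXiv:1902.06786.

\bibitem[W]{W} R. M. W. Wood, \emph{Steenrod squares of polynomials and the Peterson conjecture}, Math. Proc. Cambridge Philos. Soc. 105 (1989), 307--309.

\end{thebibliography}

\end{document}
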